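\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\red}{\mathfrak{red}}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\typ}{_{\mathrm{typ}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Syl}{Syl}

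\title{Tame fusion systems and universal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R35. Secondary 55R15, 20D20}
\keywords{Fusion system, tameness, classifying space, fibrewise completion}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersen, Oliver, and Ventura that a
saturated fusion system is tame, and hence realizable, if its reduction is
tame. In place of lifting automorphisms through successive extensions, we
realize the universal fibration whose fibre is the classifying space of the
fusion system. Each inductive step then consists of regarding a fibration as
lying over a different base.
\end{abstract}

\maketitle

Fix a prime $p$. A saturated fusion system $\calf$ is \emph{realizable} if it
is the fusion system of a finite group $G$. It is \emph{tame} if $G$ can be
chosen so that the natural homomorphism $\Out(G)\to\Out(BG\pcom)$ is split
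surjective. The \emph{reduction} $\red(\calf)$ is obtained from
$C_\calf(O_p(\calf))/Z(O_p(\calf))$ by applying $O^p$ and $O^{p'}$ in turn
until nothing changes. Our purpose is to give a simpler proof of the
following theorem of Andersen, Oliver, and Ventura \cite[Theorem A]{AOV}.

\begin{Th} \label{ThA}
Let $\calf$ be a saturated fusion system over a finite $p$-group whose
reduction $\red(\calf)$ is tame. Then $\calf$ is tame, and hence realizable.
\end{Th}

The proof in \cite{AOV} climbs from $\red(\calf)$ to $\calf$ one extension at
a time. One part of it, \cite[\S\,2.3]{AOV}, supplies the necessary linking
systems, and can now be replaced by Chermak's theorem \cite{Ch}. The rest is
not affected by that theorem. One constructs normal pairs of linking systems,
compares automorphisms of linking systems with different sets of objects,
builds an extension of finite groups, and identifies its linking system by
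the extension theorem of \cite{O1}. Splittings are then carried upwards
through two pullback squares of outer automorphism groups
\cite[\S\S\,1.3, 1.5, 2.4]{AOV}. The later work of Broto, M\o ller, Oliver,
and Ruiz \cite[\S\,5]{BMOR} builds on the same results, and we know of no
other proof.

We avoid all of these steps by changing the inductive statement. Call $\calf$
\emph{universally realizable} if each fibration whose fibre is the
classifying space $B\calf$ is the fibrewise $p$-completion of a fibration
with fibre $BG$, for some finite group $G$. This implies tameness, because
the monodromy of a realization of the universal fibration is the required
splitting. The converse is easy when $Z(\calf)=1$. Since the base is
arbitrary, the new condition passes to extensions: to realize $E\to B$, we
apply the inductive hypothesis to a map from the same space $E$ to another
base, and then regard the result as a space over $B$. No subsystem is
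required to be centric, so we can also deal with $O_p(\calf)$ without going
through its upper central series.

The induction along the reduction, and the topological reading of tameness,
are taken from \cite{AOV}. The idea of treating extensions of linking systems
as fibrations comes from \cite{BCGLO2} and \cite{BLO4}; see also \cite{Go}.
For central extensions, realizability alone was treated in
\cite[Corollary 6.14]{BCGLO2}. What we add is the use of universal
realizability as the inductive hypothesis. The argument is homotopy theoretic
where that of \cite{AOV} is algebraic, and it depends on the description by
Broto, Levi, and Oliver of the self equivalences of $B\calf$. The results we
quote are general facts about fusion systems and their classifying spaces,
none of which concerns tameness. We use no result proved in \cite{AOV}, nor
the classification of finite simple groups.

Section \ref{s:back} states the background results and proves two preliminary
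facts. Theorem \ref{ThA} is proved in Section \ref{s:tame}.

\tableofcontents

\section{Fusion systems and their classifying spaces} \label{s:back}

Our terminology is that of \cite{AKO}. Throughout, $\calf$ is a saturated
fusion system over a finite $p$-group $S$.

\subsection{Normal subgroups and the reduction}

We begin with the precise definition of the reduction.

\begin{Defi}[{\cite[Definition 2.1]{AOV}}] \label{d:red}
Set $Q=O_p(\calf)$ and $\calf_0=C_\calf(Q)/Z(Q)$. For $i\ge1$, let $\calf_i$
be $O^p(\calf_{i-1})$ when $i$ is odd and $O^{p'}(\calf_{i-1})$ when $i$ is
even. The eventual value of this decreasing sequence is $\red(\calf)$.
\end{Defi}

A subgroup $R\le S$ is normal in $\calf$ if and only if it has a central
series all of whose terms are strongly closed in $\calf$, and in that case it
lies in every $\calf$-centric $\calf$-radical subgroup
\cite[Propositions I.4.5 and I.4.6]{AKO}.

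A saturated subsystem $\cale$ over $T\le S$ is \emph{weakly normal} if $T$ is
strongly closed, $\Aut_\calf(T)$ preserves $\cale$, and each
$\calf$-morphism between subgroups of $T$ is a morphism of $\cale$ followed
by the restriction of an element of $\Aut_\calf(T)$. Both $O^p(\calf)$ and
$O^{p'}(\calf)$ are weakly normal \cite[Theorems I.7.4 and I.7.7]{AKO}.

Suppose $Q\nsg\calf$. Every morphism extends to one which normalizes $Q$, so
$C_S(Q)$ and $QC_S(Q)$ are strongly closed. Also, $Q$ is fully centralized.
Hence $C_\calf(Q)$ is saturated \cite[Proposition A.6]{BLO2}, and by the
extension axiom,
\begin{equation} \label{e:ext}
\text{each element of $\Aut_\calf(Q)$ extends to an element of
$\Aut_\calf(QC_S(Q))$.}
\end{equation}
The next lemma is contained in \cite[\S\,2.1]{AOV}; we include a proof.

\begin{Lem} \label{l:center}
If $Q=O_p(\calf)$, then $Z(C_\calf(Q))=Z(Q)$ and $Z(\red(\calf))=1$.
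\end{Lem}

\begin{proof}
Let $\cale$ be a weakly normal subsystem over $T$. The terms of the upper
central series of $O_p(\cale)$ are strongly closed in $\cale$ and invariant
under $\Aut_\calf(T)$, hence strongly closed in $\calf$. Thus
\begin{equation} \label{e:Op}
O_p(\cale)\le O_p(\calf).
\end{equation}

The subsystem $\calc=C_\calf(Q)$ is weakly normal. Indeed, it is preserved by
$\Aut_\calf(C_S(Q))$, whose elements extend to morphisms normalizing $Q$.
Given $P\le C_S(Q)$ and $\varphi\in\Hom_\calf(P,S)$, extend $\varphi$ to
$PQ$, and use \eqref{e:ext} to choose $\alpha\in\Aut_\calf(QC_S(Q))$ which
agrees with this extension on $Q$. Then $\alpha^{-1}\varphi$ is a morphism in
$\calc$.

So $O_p(\calc)\le Q\cap C_S(Q)=Z(Q)$ by \eqref{e:Op}. As $Z(Q)$ is central in
$\calc$, we get $Z(\calc)=O_p(\calc)=Z(Q)$. Write $O_p(\calf_0)=R/Z(Q)$. A
central series of $R/Z(Q)$ with strongly closed terms lifts to one of $R$,
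beginning with $1\le Z(Q)$. Thus $R\nsg\calc$, and so $O_p(\calf_0)=1$. By
\eqref{e:Op} again, $Z(\calf_i)\le O_p(\calf_i)=1$ for all $i$.
\end{proof}

\subsection{Background on classifying spaces}

A map is a \emph{$p$-equivalence} if it induces an isomorphism in mod $p$
homology, or equivalently, if its $p$-completion is a homotopy equivalence. A
space $X$ is \emph{$p$-good} if $X\to X\pcom$ is a $p$-equivalence, and then
$X\pcom$ is $p$-complete. Classifying spaces of finite groups are $p$-good
\cite[I.5 and VII.5.1]{BK}. We write $\Aut(X)$ for the monoid of self
homotopy equivalences of $X$, and set $\Out(X)=\pi_0(\Aut(X))$. Thus
$\Out(BG)=\Out(G)$.

By Chermak's theorem \cite{Ch,O2}, made independent of the classification in
\cite{GL}, $\calf$ has a centric linking system $\call$, unique up to
isomorphism. We set $B\calf=|\call|\pcom$. Recall that the objects of $\call$
are the $\calf$-centric subgroups of $S$, and that $\call$ comes with a full
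functor $\pi\colon\call\to\calf$, monomorphisms
$\delta_P\colon P\to\Aut_\call(P)$, and inclusion morphisms $\iota_P^R$ for
$P\le R$. A morphism $\psi$ restricts uniquely to smaller objects whenever
$\pi(\psi)$ does, and is an isomorphism if $\pi(\psi)$ is
\cite[\S\,III.4]{AKO}.

A self equivalence $\alpha$ of $\call$ is \emph{isotypical} if it maps
$\delta_P(P)$ onto $\delta_{\alpha(P)}(\alpha(P))$ for each $P$. The
resulting isomorphisms $\alpha_P\colon P\to\alpha(P)$ are natural
\cite[Lemma 8.2]{BLO2}:
\begin{equation} \label{e:nat}
\pi(\alpha(\psi))\circ\alpha_P=\alpha_R\circ\pi(\psi)
\qquad\text{for all $\psi\in\Mor_\call(P,R)$.}
\end{equation}
Let $\cala(\call)$ be the groupoid of isotypical self equivalences and
natural isomorphisms between them. Its nerve is a monoid which acts on
$|\call|$, and hence on $B\calf$. Set $\Out\typ(\call)=\pi_0(|\cala(\call)|)$.

\begin{Thm}[Broto, Levi, Oliver] \label{t:BLO}
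The space $|\call|$ is $p$-good, and the following hold.
\begin{enuma}
\item For a finite group $G$ with $S\in\Syl_p(G)$, there is an equivalence
$|\call_S^c(G)|\pcom\simeq BG\pcom$, natural for automorphisms of $G$ which
preserve $S$.
\item If $B\calf\simeq B\calf'$, then $\calf\cong\calf'$.
\item For $1\ne P\le S$, the map $BP\to BS\to B\calf$ induced by $\delta_S$
is not nullhomotopic.
\item The homomorphism of monoids $|\cala(\call)|\to\Aut(B\calf)$ is a weak
equivalence. Thus $\Out(B\calf)\cong\Out\typ(\call)$, and each component of
$\Aut(B\calf)$ is a $K(Z(\calf),1)$.
\end{enuma}
\end{Thm}

\begin{proof}
See, in order, \cite[Proposition 1.12]{BLO2}, \cite[Proposition 1.1]{BLO1},
and Theorems 7.4, 4.4, and 8.1 of \cite{BLO2}. For this form of (d), see also
\cite[Theorem 7.1]{BLO3}.
\end{proof}

In \cite[Definition 2.5]{AOV}, $\calf$ is called tame if
$\calf\cong\calf_S(G)$ for some finite group $G$ with $S\in\Syl_p(G)$ such
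that
\[ \kappa_G\colon\Out(G)\longrightarrow\Out\typ(\call_S^c(G)) \]
is split surjective. Here $\kappa_G$ takes the class of an automorphism
preserving $S$ to the class of the functor which it induces. By Theorem
\ref{t:BLO}(a,d), we can identify $\kappa_G$ with the map
$\Out(G)\to\Out(BG\pcom)$ given by $p$-completion. So this definition agrees
with the one in the introduction.

\subsection{Subsystems and covering spaces}

For a possibly infinite group $\Pi$, let $O^p(\Pi)$ and $O^{p'}(\Pi)$ be the
intersections of the normal subgroups whose index is finite and a power of
$p$, or finite and prime to $p$, respectively.

\begin{Thm}[Broto, Castellana, Grodal, Levi, Oliver] \label{t:BCGLO}
Set $\Pi=\pi_1(|\call|)$.
\begin{enuma}
\item If a full subcategory $\call'\subseteq\call$ contains all
$\calf$-centric $\calf$-radical subgroups, then the inclusion
$|\call'|\subseteq|\call|$ is a homotopy equivalence.
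\item The subgroups $O^p(\Pi)$ and $O^{p'}(\Pi)$ have finite index. The
corresponding covering spaces of $|\call|$ are homotopy equivalent to the
nerves of centric linking systems of $O^p(\calf)$ and $O^{p'}(\calf)$,
respectively.
\item For $A\le Z(\calf)$, there is a homotopy fibration sequence
\[ BA\longrightarrow B\calf\longrightarrow B(\calf/A)\longrightarrow K(A,2) \]
whose first map is induced by the inclusion $A\le S$.
\end{enuma}
\end{Thm}

\begin{proof}
Point (a) is \cite[Theorem 3.5]{BCGLO1}, and (b) is in
\cite[Theorems B, C, 4.4, and 5.5]{BCGLO2}. The sequence in (c) is given,
before completion, by \cite[Theorems E and 6.8]{BCGLO2}. Since $K(A,2)$ is
simply connected and $p$-complete, it remains a fibration sequence after
completion \cite[II.5.1]{BK}.
\end{proof}

We need the analogue of (b) for the centralizer of $O_p(\calf)$.

\begin{Lem} \label{l:cover}
Let $\cale$ be one of $O^p(\calf)$, $O^{p'}(\calf)$, or
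$C_\calf(O_p(\calf))$. There is a normal subgroup $N\nsg\pi_1(|\call|)$ of
finite index, invariant under all isotypical self equivalences of $\call$,
whose covering space is homotopy equivalent to the nerve of a centric linking
system of $\cale$.
\end{Lem}

\begin{proof}
The subgroups in Theorem \ref{t:BCGLO}(b) are characteristic, so only the
third case remains. Set $Q=O_p(\calf)$ and $U=QC_S(Q)$. Let
$\call_1\subseteq\call$ be the full subcategory of objects $P$ with
$Q\le P\le U$. Let $\call_0\subseteq\call_1$ have the same objects, and those
morphisms $\psi$ for which $\pi(\psi)$ is the identity on $Q$. By
\cite[Definition 2.4 and Proposition 2.5]{BLO2}, $\call_0$ is a centric
linking system of $C_\calf(Q)$, with $P$ corresponding to $C_P(Q)$.

\smallskip\noindent\textbf{Step 1: } We show that the inclusion
$|\call_1|\subseteq|\call|$ is a homotopy equivalence. Let $\call_2$ be the
full subcategory of objects $P$ such that $P\cap U$ is an object of
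$\call_1$. Since $U$ is strongly closed, $P\mapsto P\cap U$ defines a
retraction $\call_2\to\call_1$, and the inclusion morphisms form a natural
transformation from it to the identity. So by Theorem \ref{t:BCGLO}(a), it is
enough to show that each centric radical subgroup $P$ lies in $\call_2$. The
argument is a standard one (compare \cite[Lemma 1.20(d)]{AOV}).

We have $P\ge Q$. Set $R=P\cap U$. After applying a suitable morphism defined
on $N_S(R)\ge P$, we can assume that $R$ is fully normalized, hence fully
centralized. If $x\in C_S(R)$ normalizes $P$, then $x\in C_S(Q)\le U$, so
$c_x$ acts trivially on both $R$ and $P/R$. The elements of $\Aut_\calf(P)$
with this property form a normal $p$-subgroup. Hence $c_x\in\Inn(P)$ since
$P$ is radical, and $x\in P$ since $P$ is centric. Thus $P$ is its own
normalizer in the $p$-group $PC_S(R)$. It follows that $C_S(R)\le P\cap U=R$,
so $R$ is centric.

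\smallskip\noindent\textbf{Step 2: } The functor
$\theta\colon\psi\mapsto\pi(\psi)|_Q$ induces a homomorphism from
$\pi_1(|\call|)=\pi_1(|\call_1|)$ to $\Aut_\calf(Q)$. Let $N$ be its kernel.
The associated $\Aut_\calf(Q)$-cover of $|\call_1|$ is the nerve of the
category with objects $(P,\gamma)$, for $\gamma\in\Aut_\calf(Q)$, and with a
morphism $(P,\gamma)\to(P',\theta(\psi)\gamma)$ for each
$\psi\colon P\to P'$ in $\call_1$. The objects $(P,1)$ span a copy of
$\call_0$. Every object $(P,\gamma)$ is isomorphic to one of these: extend
$\gamma^{-1}$ to $U$ by \eqref{e:ext}, restrict it to $P$, and lift it to
$\call$. So the cover is homotopy equivalent to $|\call_0|$. In particular it
is connected, and $N$ is the image of $\pi_1(|\call_0|)$.

\smallskip\noindent\textbf{Step 3: } Let $\alpha$ be isotypical, and set
$\beta=\alpha_S\in\Aut(S)$. By \eqref{e:nat}, $\alpha(\iota_P^S)$ restricts
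to an isomorphism $\omega_P\colon\alpha(P)\to\beta(P)$ with
$\pi(\omega_P)\alpha_P=\beta|_P$. Conjugating $\alpha$ by the $\omega_P$ does
not change its homotopy class, so we can assume that $\alpha(P)=\beta(P)$ and
$\pi(\alpha(\psi))=\beta\pi(\psi)\beta^{-1}$ for all $P$ and $\psi$. By
Alperin's fusion theorem, $\beta$ preserves $\calf$. Hence $\beta(Q)=Q$, and
$\alpha$ preserves $\call_0$ and therefore $N$.
\end{proof}

\section{Realizable fibrations and tame fusion systems} \label{s:tame}

We regard every map as a fibration, and ``fibre'' means homotopy fibre. All
bases and fibres are connected. Each fibration $E\to B$ with fibre $X$ is
pulled back from the universal one along a classifying map $B\to B\Aut(X)$
\cite{May}. The induced homomorphism $\pi_1(B)\to\Out(X)$ is its monodromy.

\subsection{Universally realizable fusion systems}

A map $E'\to E$ over $B$ is a \emph{fibrewise $p$-equivalence} if it induces
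a $p$-equivalence of fibres. Let $\sim_B$ be the equivalence relation
generated by such maps.

\begin{Defi}
A fibration $E\to B$ is \emph{realizable} if $E\sim_BE'$ for some $E'\to B$
with fibre $BG$, where $G$ is a finite group. The fusion system $\calf$ is
\emph{universally realizable} if every fibration with fibre $B\calf$ is
realizable.
\end{Defi}

Pullbacks of realizable fibrations are realizable, so it suffices to test
the universal fibration.

Fibrewise $p$-completion \cite[I.8]{BK} gives a natural map
$E\to\widehat{E}$ over $B$ which is $p$-completion on fibres. Thus
$E\sim_B\widehat{E}$ when the fibre is $p$-good, and $E\sim_BE'$ implies
$\widehat{E}\simeq\widehat{E'}$ over $B$. In particular, if $E\to B$ is
realizable and has $p$-complete fibre, then there is a single fibrewise
$p$-equivalence
\[ E'\longrightarrow\widehat{E'}\simeq\widehat{E}\simeq E \]
whose source has fibre $BG$ for a finite group $G$. We call such a map a
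\emph{realization} of $E\to B$.

\begin{Prop} \label{p:tame}
\begin{enuma}
\item If $\calf$ is universally realizable, then it is tame.
\item If $\calf$ is tame and $Z(\calf)=1$, then it is universally realizable.
\end{enuma}
\end{Prop}

\begin{proof}
Set $\Gamma=\Out(B\calf)$.

\smallskip\noindent\textbf{(a) } Let $E'\to E$ be a realization of the
universal fibration, and let $f\colon BG\to B\calf$ be the map of fibres.
Then $f$ induces an equivalence $BG\pcom\simeq B\calf$, so $G$ realizes
$\calf$ by Theorem \ref{t:BLO}(a,b). The base has fundamental group $\Gamma$,
and the monodromy of $E$ is the identity. Let $s\colon\Gamma\to\Out(G)$ be
the monodromy of $E'$. Since $f$ comes from a map of fibrations,
$f\circ s(\gamma)\simeq\gamma\circ f$ for all $\gamma\in\Gamma$. Hence
$\kappa_G\circ s$ is the isomorphism $\Gamma\cong\Out(BG\pcom)$ induced by
$f$, and $\kappa_G$ is split surjective.

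\smallskip\noindent\textbf{(b) } Choose $G$ realizing $\calf$ with $\kappa_G$
split surjective, and identify $B\calf$ with $BG\pcom$. The map
$BG\to B(G/O_{p'}(G))$ is a $p$-equivalence, and $\kappa_G$ factors through
$\kappa_{G/O_{p'}(G)}$. So we can assume $O_{p'}(G)=1$. Then $Z(G)$ is a
$p$-group and is central in $\calf$, so $Z(G)=1$.

Let $s\colon\Gamma\to\Out(G)$ be a splitting of $\kappa_G$, and let
$H\le\Aut(G)$ be the preimage of $s(\Gamma)$. As $\Inn(G)\cong G$, we have a
fibration $BH\to B\Gamma$ with fibre $BG$ and monodromy $s$. Its fibrewise
completion is classified by a map $B\Gamma\to B\Aut(B\calf)$ which induces
$\kappa_G\circ s=\mathrm{Id}$ on fundamental groups. This map is an
equivalence, since $B\Aut(B\calf)$ is aspherical by Theorem \ref{t:BLO}(d).
Thus the universal fibration is realizable.
\end{proof}

\subsection{Two changes of base}

In the first of the following propositions, we factor a fibration $E\to B$
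through an intermediate space. In the second, we compose it with a map out
of $B$.

\begin{Prop} \label{p:cover}
Let $\cale$ be one of $O^p(\calf)$, $O^{p'}(\calf)$, or
$C_\calf(O_p(\calf))$. If $\cale$ is universally realizable, then so is
$\calf$.
\end{Prop}

\begin{proof}
Set $M=|\cala(\call)|$ and $B=BM$, and let $E=|\call|_{hM}\to B$ be the Borel
construction. Its fibre $|\call|$ is $p$-good, and by Theorem \ref{t:BLO}(d),
its fibrewise completion is the universal fibration with fibre $B\calf$. So
we must show that $E\to B$ is realizable.

Let $N$ be as in Lemma \ref{l:cover}, and set $\Delta=\pi_1(|\call|)/N$. Let
$\calg$ be the groupoid obtained from $\call$ by inverting all morphisms and
then dividing by $N$. Thus $|\calg|\simeq B\Delta$. Since $N$ is invariant,
the functors and natural isomorphisms in $\cala(\call)$ descend uniquely to
$\calg$. So $M$ acts on $|\calg|$, the map $|\call|\to|\calg|$ is
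equivariant, and $E\to B$ factors as
\[ E\longrightarrow D=|\calg|_{hM}\longrightarrow B. \]
The fibre of $D\to B$ is $B\Delta$. The fibre of $E\to D$ is that of
$|\call|\to|\calg|$, namely the covering space of Lemma \ref{l:cover}, which
is $p$-good and has completion $B\cale$. By the hypothesis, applied to the
fibrewise completion of $E\to D$, we have $E\sim_DE'$ for some $E'\to D$ with
fibre $BG_0$ and $G_0$ finite.

Now regard all spaces over $D$ as spaces over $B$. On fibres over $B$, a
fibrewise $p$-equivalence over $D$ induces a fibrewise $p$-equivalence over
$B\Delta$, and this is a $p$-equivalence by the Serre spectral sequence.
Hence $E\sim_BE'$. The fibre $Y$ of $E'\to B$ lies in a fibration sequence
$BG_0\to Y\to B\Delta$. So $Y\simeq BG$ for an extension $G$ of $G_0$ by the
finite group $\Delta$, and $E\to B$ is realizable.
\end{proof}

\begin{Prop} \label{p:central}
If $\calf/Z(\calf)$ is universally realizable, then so is $\calf$.
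\end{Prop}

\begin{proof}
Set $A=Z(\calf)$ and $\Gamma=\Out(B\calf)$, and let $E\to B=B\Aut(B\calf)$ be
the universal fibration. By Theorem \ref{t:BCGLO}(c), there is a fibration
$B(\calf/A)\to K(A,2)$ with fibre $B\calf$. Let $c\colon K(A,2)\to B$ be its
classifying map.

We claim that $\pi_2(c)$ is an isomorphism. The connecting map
$BA\to B\calf$ is the composite of $\Omega c\colon BA\to\Aut(B\calf)$ with
evaluation at a point. If $a\in A$ lies in the kernel of $\pi_2(c)$, then
$\Omega c$ is nullhomotopic on $B\langle a\rangle$, since the components of
$\Aut(B\calf)$ are aspherical. Then $B\langle a\rangle\to B\calf$ is
nullhomotopic, and $a=1$ by Theorem \ref{t:BLO}(c). So $\pi_2(c)$ is
injective, and the claim follows since $\pi_2(B)\cong A$ is finite.

As $\pi_i(B)=0$ for $i>2$, the map $c$ identifies $K(A,2)$ with the fibre of
the canonical map $B\to B\Gamma$. The composite
\[ E\longrightarrow B\longrightarrow B\Gamma \]
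therefore has fibre $c^*E\simeq B(\calf/A)$. By hypothesis, this composite
has a realization $E'\to E$. On fibres over $B\Gamma$, it gives a
$p$-equivalence $f\colon BG_0\to B(\calf/A)$ with $G_0$ finite.

Now regard $E'$ as a space over $B$, by means of $E'\to E\to B$. Its fibre
$Y$ is the fibre of the composite $BG_0\to B(\calf/A)\to K(A,2)$. So we have
a map of principal fibrations
\[ \xymatrix@C=35pt{
BA \ar[r] \ar@{=}[d] & Y \ar[r] \ar[d] & BG_0 \ar[d]^{f} \\
BA \ar[r] & B\calf \ar[r] & B(\calf/A). } \]
By the top row, $Y\simeq BG$ for a central extension $G$ of $G_0$ with kernel
$A$. Both Serre spectral sequences have constant coefficients and $f$ is a
$p$-equivalence, so $Y\to B\calf$ is a $p$-equivalence. Thus $E'\to E$ is
also a realization of $E\to B$.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}

It remains to combine the three propositions.

\begin{Thm}
If $\red(\calf)$ is tame, then $\calf$ is universally realizable and tame.
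\end{Thm}

\begin{proof}
Let $Q$ and $\calf_0\supseteq\dots\supseteq\calf_m=\red(\calf)$ be as in
Definition \ref{d:red}. By Lemma \ref{l:center}, $Z(\calf_m)=1$, so $\calf_m$
is universally realizable by Proposition \ref{p:tame}(b). By Proposition
\ref{p:cover}, so are $\calf_{m-1},\dots,\calf_0$. By Lemma \ref{l:center}
again, $\calf_0$ is the quotient of $C_\calf(Q)$ by its center. Hence
$C_\calf(Q)$ is universally realizable by Proposition \ref{p:central}, and so
is $\calf$ by Proposition \ref{p:cover}. Finally, $\calf$ is tame by
Proposition \ref{p:tame}(a).
\end{proof}

\begin{thebibliography}{BCGLO2}

\bibitem[AOV]{AOV} K. Andersen, B. Oliver, and J. Ventura, Reduced, tame and
exotic fusion systems, Proc. London Math. Soc. 105 (2012), 87--152;
arXiv:1009.0622.

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, Fusion systems in
algebra and topology, London Math. Soc. Lecture Note Series 391, Cambridge
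Univ. Press (2011).

\bibitem[BK]{BK} A. Bousfield and D. Kan, Homotopy limits, completions and
localizations, Lecture Notes in Math. 304, Springer (1972).

\bibitem[BCGLO1]{BCGLO1} C. Broto, N. Castellana, J. Grodal, R. Levi, and
B. Oliver, Subgroup families controlling $p$-local finite groups, Proc.
London Math. Soc. 91 (2005), 325--354.

\bibitem[BCGLO2]{BCGLO2} C. Broto, N. Castellana, J. Grodal, R. Levi, and
B. Oliver, Extensions of $p$-local finite groups, Trans. Amer. Math. Soc. 359
(2007), 3791--3858.

\bibitem[BLO1]{BLO1} C. Broto, R. Levi, and B. Oliver, Homotopy equivalences
of $p$-completed classifying spaces of finite groups, Invent. Math. 151
(2003), 611--664.

\bibitem[BLO2]{BLO2} C. Broto, R. Levi, and B. Oliver, The homotopy theory of
fusion systems, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem[BLO3]{BLO3} C. Broto, R. Levi, and B. Oliver, Discrete models for
the $p$-local homotopy theory of compact Lie groups and $p$-compact groups,
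Geom. Topol. 11 (2007), 315--427.

\bibitem[BLO4]{BLO4} C. Broto, R. Levi, and B. Oliver, An algebraic model for
finite loop spaces, Algebr. Geom. Topol. 14 (2014), 2915--2981.

\bibitem[BMOR]{BMOR} C. Broto, J. M\o ller, B. Oliver, and A. Ruiz,
Realizability and tameness of fusion systems, Proc. London Math. Soc. 127
(2023), 1816--1864.

\bibitem[Ch]{Ch} A. Chermak, Fusion systems and localities, Acta Math. 211
(2013), 47--139.

\bibitem[GL]{GL} G. Glauberman and J. Lynd, Control of fixed points and
existence and uniqueness of centric linking systems, Invent. Math. 206
(2016), 441--484.

\bibitem[Go]{Go} A. Gonz\'alez, An extension theory for partial groups and
localities, arXiv:1507.04392.

\bibitem[May]{May} J. P. May, Classifying spaces and fibrations, Mem. Amer.
Math. Soc. 155 (1975).

\bibitem[O1]{O1} B. Oliver, Extensions of linking systems and fusion systems,
Trans. Amer. Math. Soc. 362 (2010), 5483--5500.

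\bibitem[O2]{O2} B. Oliver, Existence and uniqueness of linking systems:
Chermak's proof via obstruction theory, Acta Math. 211 (2013), 141--175.

\end{thebibliography}

\end{document}
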